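# Steady states of hard spheres in a container with thermal walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider N elastic hard spheres in a convex container whose wall has a non-constant temperature. The only randomness is diffuse reflection at the wall. If N times the diameter of a sphere is below a threshold independent of N, we prove that there is a unique stationary density and that it attracts every initial density. We also obtain optimal polynomial rates. The rates come from the Tauberian approach of Lods and Mokhtar-Kharroubi to the collisionless gas. The main new ingredient is a Doeblin condition that holds uniformly up to configurations with multiple contacts.

## 1. Introduction

### The model

Let $d\ge2$, and let $\Omega\subset\mathbb R^d$ be a bounded convex domain with smooth boundary and positive principal curvatures. Write $n(y)$ for the inward unit normal. The centres of $N$ balls of diameter $a$ and unit mass range over
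$$Q=\{x\in\overline\Omega^N:\ |x_i-x_j|\ge a\text{ for }i\ne j\}.$$
The state is $Z=(x,v)$, and $|v|$ denotes the norm of the **whole** vector $v\in\mathbb R^{dN}$.

The balls move freely and collide elastically. A ball whose centre reaches $y\in\partial\Omega$ is re-emitted with a random velocity $w$ of density
$$M_y(w)=c_d\,\Theta(y)^{-(d+1)/2}\,(w\cdot n(y))_+\,e^{-|w|^2/2\Theta(y)}.$$
The temperature is any Borel function $\Theta:\partial\Omega\to[\Theta_-,\Theta_+]\subset(0,\infty)$.

### Previous results

Existence, uniqueness and stability of the stationary state is the first problem in the programme of Bonetto, Lebowitz and Rey-Bellet on heat conduction [3, §5.1].

For interacting particles with thermal walls, the best results I know are those of Goldstein, Lebowitz and Presutti [7] and Goldstein, Kipnis and Ianiro [6]. They concern soft potentials whose force is everywhere repulsive. As explained in [3, §6.1], softness lets a fast particle reach the wall almost undeflected, and the nonvanishing force keeps the system in contact with the wall. Hard spheres have neither property. Le Bihan [11] noted that for hard spheres even the existence of the process had not been established.

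Steady states have been constructed for certain billiards without collisions between particles [9, 15]. For the collisionless gas, which is the case $N=1$, polynomial rates are known [1, 2, 10, 12]. Results for the Boltzmann equation with small temperature variations, such as [13], do not address the particle system.

### The result

**Theorem.** There is $c_\Omega>0$, depending only on $\Omega$, such that the following holds whenever
$$Na\le c_\Omega\,(\Theta_-/\Theta_+)^{1/4}.\tag{H}$$

1. For almost every initial state, the motion is almost surely defined for all time. It induces a Markov semigroup $P_t$ on $L^1(Q\times\mathbb R^{dN})$.
2. There is a unique stationary probability density $\pi$. It is positive almost everywhere and has finite energy. For every probability density $f$, $\|P_tf-\pi\|_1\to0$.
3. For $0<k\le d$, as $t\to\infty$,
$$\sup_f\frac{\|P_tf-\pi\|_1}{\int(|v|^{-k}+|v|^2)f}\asymp t^{-k}.$$
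4. If $\Theta$ is constant, then $\pi$ is the Gibbs density and
$$\sup_{f\le2\pi}\|P_tf-\pi\|_1\asymp t^{-dN}.$$

The suprema are over probability densities.

I know of no earlier construction of a steady state for $N\ge2$ hard spheres with a non-isothermal wall. The temperature variation need not be small. For $d=2$, (H) includes the Boltzmann–Grad scaling with a large fixed Knudsen number. A condition of the same form, $Na\le c$, appears in the analysis of the Metropolis algorithm for hard discs [5].

The theorem does not cover higher densities, and the constants in its rates depend on $N$ and $a$.

### The method

The idea of [12] has two parts. First, a free flight lasts at most $C/|v|$. Second, the wall produces negative moments of $|v|$. These moments become regularity of the resolvent on the imaginary axis, and a Tauberian theorem turns that regularity into decay.

For hard spheres the first fact survives through the virial identity, with $|v|$ the norm of all the velocities. Sections 6 and 7 carry out the second part, with Wiener's theorem in place of Ingham's.

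The compactness hypothesis of [12] is unavailable, because a wall collision randomizes only one ball. Sections 4 and 5 replace it. We steer one ball along the wall and use it to push the others aside, until it can move without meeting them. We then argue by induction on $N$.

Constants $c,C$ may depend on $\Omega,N,a,\Theta_\pm$, while $C_\Omega$ depends only on $\Omega$. We decrease $c_\Omega$ when needed.

## 2. Geometry

Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and near the wall let $p(x)$ be the nearest boundary point. "Geodesic" means a unit-speed geodesic of $\partial\Omega$. Positive curvature gives $\kappa>0$ with
$$(x-y)\cdot n(y)\ge\kappa|x-y|^2\qquad(x\in\overline\Omega,\ y\in\partial\Omega).\tag{2.1}$$

Fix a smooth function $\varphi_y(x)$ on $\partial\Omega\times\overline\Omega$ which, for $x$ near $y$, equals
$$\tfrac12d_{\partial\Omega}(y,p(x))^2+\tfrac12\delta(x)^2=\tfrac12|x-y|^2+O(|x-y|^3).$$
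For a small $r_0=r_0(\Omega)$, the following hold on the convex set $\overline\Omega\cap B(y,2r_0)$:
$$\nabla^2\varphi_y\ge\tfrac12I,\qquad \nabla\varphi_y\cdot n=0\ \text{ on }\partial\Omega,\qquad \nabla\varphi_y(\gamma(s))=s\gamma'(s).\tag{2.2}$$
Here $\gamma$ is any geodesic starting at $y$, and $0\le s<2r_0$.

**Lemma 1.** There are smooth fields $\psi,\chi:Q\to\mathbb R^{dN}$ with the following properties.

- If $|x_i-x_j|=a$, then $(\psi_i-\psi_j)\cdot(x_i-x_j)\ge0$ and $(\chi_i-\chi_j)\cdot(x_i-x_j)\ge a^2/2$.
- If $x_i\in\partial\Omega$, then $\psi_i\cdot n=1$, $|\psi_i-n|\le\theta:=C_\Omega Na$, and $\chi_i\cdot n=0$.
- If $x_1\in\partial\Omega$, then $\chi_1=0$.

*Proof.* The conditions are convex, so by a partition of unity it suffices to work near one $x^0\in Q$. Split the balls into the connected components of the contact graph of $x^0$. Each component has diameter less than $Na$.

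On a component with no centre on the wall, take $\psi_i=0$ and $\chi_i=x_i$. Otherwise choose a centre $x_k^0$ of the component on the wall, with $k=1$ if possible, and take
$$\chi_i=\nabla\varphi_{p(x_k)}(x_i),\qquad \psi_i=\nabla\delta(x_i)+C_\Omega\nabla\varphi_{x_k^0}(x_i).$$
Choose $C_\Omega$ so that $\delta+C_\Omega\varphi_{x_k^0}$ is convex near $x_k^0$, and apply (2.2). ∎

Let $\sigma$ be normalized surface measure on $\partial\Omega$. Fix $\ell_0>0$ with $\sigma(B(y,\ell_0))\le1/20$ for all $y$. Call a chord *long* if its length is at least $\ell_0$.

Write $\hat x=(x_2,\dots,x_N)$ and $\hat v=(v_2,\dots,v_N)$. A chord is *$r$-free* for $\hat x$ if its distance from each of $x_2,\dots,x_N$ exceeds $r$. A point $y\in\partial\Omega$ is *$r$-clear* if
$$\sigma\{y':[y,y']\text{ is $r$-free}\}\ge9/10.$$
A $4a$-clear point remains $3a$-clear if it and each $x_j$ are moved by at most $a/2$.

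**Lemma 2.** For every $\hat x$, the $4a$-clear points have measure at least $9/10$. Every geodesic arc of length $r_0$ contains one.

*Proof.* Put $r=4a$ and fix $\xi\in\overline\Omega$. Let $b(y)$ be the measure of the set of $y'$ for which $[y,y']$ is long and meets $\overline B(\xi,r)$. Long chords are uniformly transversal to the wall by (2.1). Radial projection from $y$ therefore gives
$$b(y)\le C_\Omega\min(1,r/|\xi-y|).$$

Suppose $|\xi-y|<\ell_0/4$ and $b(y)>0$. Then a long chord meets the ball at a point $z$ in the half of the chord nearest to $y$. By concavity of $\delta$, we have $|z-y|\le C_\Omega\delta(z)$. Hence $|\xi-y|\le\rho:=C_\Omega(\delta(\xi)+r)$. Since $|\xi-y|\ge\delta(\xi)$, for all $y$ we obtain
$$b(y)\le C_\Omega r+C_\Omega(r/\rho)\mathbf 1_{\{|\xi-y|\le\rho\}}.$$

Both $\sigma$ and normalized length on an arc of length $r_0$ give mass at most $C_\Omega\rho$ to a ball of radius $\rho$. So $b$ has mean at most $C_\Omega r$ for either measure. Sum over $\xi=x_2,\dots,x_N$. By Markov's inequality, the sum exceeds $1/20$ on a set of measure at most $C_\Omega Na\le1/10$. All other points are clear. ∎

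## 3. Existence of the motion and control of the energy

Let $D=\max_Q|x|$. In a pair collision of impulse $J\ge0$, $v_i$ gains $J(x_i-x_j)/a$ and $v_j$ gains the opposite vector. At a wall collision, write $v^-$ and $w$ for the incoming and outgoing velocities of the ball. The virial identity is
$$[x\cdot v]_0^t=\int_0^t|v|^2+a\sum_{\rm pair}J+\sum_{\rm wall}x_i\cdot(w-v^-).\tag{3.1}$$
Pair collisions conserve $|v|$, so
$$\text{a time interval without wall collisions has length at most }2D/|v|.\tag{3.2}$$
Also, uniformly in the emission point,
$$\mathbb P(|w|\le\varepsilon)\le C\varepsilon^{d+1}.\tag{3.3}$$

Free flight between collisions and elastic reflection preserve the flux measure on the boundary of phase space. The wall law preserves absolute continuity with respect to this measure. Multiple and grazing collisions are flux-null. By induction on the number of collisions, they almost surely never occur, for almost every initial state.

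Pair collisions cannot accumulate between wall collisions, since $N$ balls in $\mathbb R^d$ undergo a bounded number of collisions [4]. It remains to exclude an accumulation of wall collisions. Put
$$A(t)=\sum_{\text{wall collisions in }(0,t]}\big(1+|v^-|^2+|w|^2\big).$$

**Lemma 3.** There is a function $W\ge1$, with $W\asymp1+|v|^2$, such that for bounded stopping times $\vartheta$,
$$\mathbb E_zW(Z_\vartheta)+c\,\mathbb E_zA(\vartheta)\le W(z)+C\,\mathbb E_z\int_0^\vartheta|v|^2.\tag{3.4}$$
In particular, $\mathbb E_z[W(Z_t)+cA(t)]\le e^{Ct}W(z)$.

*Proof.* Take $W=|v|^2-\Lambda\,\psi(x)\cdot v+C$ with $\Lambda=2(d+1)\sqrt{\Theta_+}$. During free flight, $|\dot W|\le C|v|^2$. Pair collisions do not increase $W$.

At a wall collision, $\mathbb E|w|^2=(d+1)\Theta$, and $\mathbb Ew$ is an inward normal vector of length at least $\sqrt\Theta$. Also $\psi_i\cdot v^-\le\theta|v^-|$. So the mean jump of $W$ is at most
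$$(d+1)\Theta-|v^-|^2-\Lambda\sqrt\Theta+\Lambda\theta|v^-|\le-\tfrac12\Lambda\sqrt{\Theta_-}+\tfrac12\Lambda^2\theta^2-\tfrac12|v^-|^2.$$
By (H), $\Lambda\theta^2\le\frac12\sqrt{\Theta_-}$. The mean jump of $W+cA$ is therefore nonpositive for small $c$.

This proves (3.4) for the process stopped at its $m$-th wall collision. Gronwall's inequality and Fatou's lemma let us send $m\to\infty$. ∎

Thus $A(t)<\infty$ almost surely. The flux argument also shows that absolutely continuous laws remain so. This proves part 1.

Recursively in $N$, call a state *regular* if, almost surely, the motion from it is defined forever and every subsystem of $N-1$ balls is always in a regular state. Almost every state is regular. Indeed, by induction, irregularity of a subsystem is a null condition that persists along free flight, so it suffices to test it at rational times. From now on all starting states are regular.

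**Lemma 4.** For every $K$, every trajectory with $V=|v(0)|$ sufficiently large satisfies $A(3D/V)\ge KV$.

*Proof.* Otherwise, take trajectories with $V\to\infty$ and $A(3D/V)<KV$. Divide velocities by $V$, so that the time interval becomes $[0,3D]$. Then:

- $|v|\to1$ uniformly;
- all incoming and outgoing wall speeds tend to zero uniformly;
- $\sum|w-v^-|\le K$, and hence $\sum J\le C$ by (3.1).

Reparametrize each trajectory by $s$, the sum of elapsed time and the sizes of all impulses so far. Traverse each velocity jump linearly, with $x$ fixed. Let $J_{ij}(s)$ be the accumulated impulse of the pair $ij$, and $B_i(s)$ the accumulated vector impulse of the wall on ball $i$.

The functions $t,x,v,J_{ij},B_i$ are uniformly Lipschitz. Extend them by constants to a common bounded interval. A subsequence converges uniformly, and the limit satisfies
$$x'=t'v,\qquad v_i'=\sum_jJ_{ij}'\frac{x_i-x_j}{a}+B_i',\qquad t',J_{ij}'\ge0,\qquad\int t'|v|^2ds=3D.$$
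We may assume that, for each $k$, the $k$-th longest parameter interval occupied by a pair collision converges. Let $U$ be the union of those closed limit intervals that have positive length. Almost everywhere on $U$ we have $B'=0$, and so $x\cdot v'\ge0$.

Now let $s\notin U$, and put $g_{ij}=(x_i-x_j)\cdot(v_i-v_j)$. If $J_{ij}'(s)>0$, then $s$ is a limit of $ij$-collision intervals whose lengths $J$ tend to zero. On such an interval $|g_{ij}|\le aJ$. Hence $g_{ij}(s)=0$. Similarly, $B_i'(s)\ne0$ implies $v_i(s)=0$.

A Lipschitz function has zero derivative almost everywhere on its zero set. Almost everywhere outside $U$, therefore, $B_i'\cdot v_i'=0$, and $J_{ij}'>0$ implies
$$(x_i-x_j)\cdot(v_i'-v_j')=-t'|v_i-v_j|^2\le0.$$
It follows that
$$|v'|^2=\frac1a\sum_{i<j}J_{ij}'\,(x_i-x_j)\cdot(v_i'-v_j')+\sum_iB_i'\cdot v_i'\le0.$$

So $x\cdot v'\ge0$ almost everywhere, and $x\cdot v$ increases by at least $3D$. This contradicts $|x\cdot v|\le D$ at both endpoints. ∎

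**Lemma 5 (descent).** For large $R$, there is a stopping time $\varrho$ with $|v(\varrho)|\le R$, equal to zero if $|v(0)|\le R$, such that
$$\mathbb E_z\Big[e^\varrho+A(\varrho)+\int_0^\varrho|v|^2\Big]\le CW(z).$$

*Proof.* Choose $K$ large, and then $R\ge K$ large. If $V=|v(0)|>R$, let $\vartheta$ be the first time at which $A\ge KV$. Lemma 4 gives $\vartheta\le3D/V$. Before $\vartheta$ we have $|v|^2\le V^2+KV\le2V^2$, so
$$\int_0^\vartheta|v|^2\le6DV\le(6D/K)A(\vartheta).$$
By (3.4), $\mathbb EW(Z_\vartheta)\le W(z)-\frac c2\mathbb EA(\vartheta)$. Since $W(z)\le CV^2$,
$$\mathbb E\,e^\vartheta W(Z_\vartheta)\le e^{3D/V}\big(W(z)-cKV/2\big)\le W(z).$$
Repeat until one of these periods ends with $|v|\le R$, and call that time $\varrho$. Iterating the inequalities proves the lemma. ∎

## 4. Freeing one ball

In this section $N\ge2$. A *launch state* is a pair $(x,\hat v)$ at a wall collision of ball 1, before its new velocity is drawn. Put $Q_1=\{x\in Q:x_1\in\partial\Omega\}$, and define two sets of launch states:
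$$L(S,R)=\{x\in S,\ |\hat v|\le R\},$$
$$\mathcal C(R)=\{x_1\text{ is $3a$-clear for }\hat x,\ \ R^{-1}\le|\hat v|\le R\}.$$

Write $\mathcal A\leadsto\mathcal B$ if there are $T,V,c>0$ such that, from every state in $\mathcal A$, with probability at least $c$ the process reaches $\mathcal B$ by time $T$ while keeping $|v|\le V$. This relation is transitive.

**Proposition 6.** For every $R$ there is $R'$ such that $L(Q_1,R)\leadsto\mathcal C(R')$.

We prove such relations by prescribing, at each wall collision, a ball of outgoing velocities that depends on the past. These balls have a fixed radius and lie in a fixed set $\{|w|\le C,\ w\cdot n\ge c\}$. Each prescription is thus obeyed with probability bounded below. It suffices that all obedient trajectories reach the target with bounded time, speed and number of wall collisions.

Multiplying all velocities by a constant preserves the mechanical laws and these requirements. Hence, when starting from $L(S,R)$, **we may choose units in which $|\hat v(0)|$ is as small as we like**.

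### Slides and shots

Let $y(t)$ be a geodesic, let $\ell\ge0$ be bounded, and let $u>0$ be small. Start from a launch state with $|\hat v|\le1$ and $x_1$ close to $y(0)$. Write $\Pi$ for tangential projection at the collision point. A *slide along $y$ of length $\ell$* obeys
$$|w-\Pi\dot y(t)-un|\le u^2\quad\text{for ball 1},$$
$$|w-\Pi v^--un|\le u^2\quad\text{for the other balls}.$$
It ends at the first wall collision of ball 1 after time $\ell$.

In a *shot*, ball 1 is launched with velocity within $u$ of a given inward unit vector. The shot ends at the next wall collision of any ball.

Let $w_1(t)$ be the latest launch velocity of ball 1, and put
$$\mathcal E=|\hat v|^2+|v_1-w_1|^2.$$
By conservation of energy, a collision of balls $1$ and $j$ changes $\mathcal E$ by
$$(2J/a)\,(x_j-x_1)\cdot w_1.\tag{4.1}$$
Other pair collisions preserve $\mathcal E$. Wall collisions of ball 1 do not increase it. In a slide, each other wall collision increases it by at most $Cu^2(1+|v|)$.

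**Lemma 7.** In a slide with $u$ and $|x_1(0)-y(0)|$ small, consecutive wall collisions of ball 1 are at most $Cu$ apart, and
$$|x_1-y|+|w_1-\dot y|\le C\big(u+|x_1(0)-y(0)|\big).\tag{4.2}$$
The speed $|v|$ and the total pair impulse are at most $C$. There are at most $C/u$ wall collisions.

*Proof.* Let $h$ be smooth on $\overline\Omega$ and equal to $\delta-\delta^2$ near the wall. In a thin boundary layer, $\nabla^2h\le-cI$. By (2.1), the layer can be chosen so that $\nabla h(x_1)\cdot(x_j-x_1)\ge\kappa a^2/2$ whenever $x_1$ is in the layer and $|x_j-x_1|=a$. Thus every collision there pushes ball 1 towards the wall.

Consider a flight of ball 1 starting at time $t_0$ with $\frac12\le|w_1|\le2$. While the ball is in the layer,
$$\frac d{dt}h(x_1)\le2u-c|v_1-w_1|-c\int_{t_0}^t|v_1|^2.$$
For small $u$, it cannot leave the layer within unit time. Integrating and using $h\ge0$ gives
$$\int_{t_0}^t|v_1-w_1|\le Cu(t-t_0).$$
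Hence $\int_{t_0}^t|v_1|^2\ge c(t-t_0)$. Integrating the differential inequality again gives $t-t_0\le Cu$.

On this flight, $|w_1-\dot y|\le C(u+|x_1(t_0)-y(t_0)|)$. Summing over flights and applying Gronwall's inequality proves (4.2). It also maintains the assumed bounds on $|w_1|$.

Let $V(t)=1+\sup_{s\le t}|v(s)|$ and $I(t)=\int_0^tV^2$. Let $\mathcal J(t)$ be the total pair impulse and $m(t)$ the number of wall collisions. We claim
$$V^2\le C(1+\mathcal J+u^2mV),\qquad \mathcal J\le C(V+I+u^2m),\qquad um\le C(V+I+\mathcal J).$$

The first inequality follows from the changes of $\mathcal E$. For the second, use $\chi\cdot v$. It gains at least $aJ/2$ at a pair collision and changes by $O(u^2)$ at a wall collision. For the third, use $\sum_i\nabla h(x_i)\cdot v_i$. It gains at least $u/2$ at a wall collision and changes by $O(J)$ at a pair collision. Both functions are $O(|v|)$ and have derivative $O(|v|^2)$ in free flight.

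For small $u$, the last two inequalities give $\mathcal J+um\le C(V+I)$. The first then gives $V^2\le C(1+I)$ as long as $I\le1/u$. Gronwall's inequality bounds $I$ independently of $u$, so this restriction is never reached. ∎

Given $x^0\in Q_1$, let $B_j$ be the open ball $B(x_j^0,a)$, for $j\ge2$. The next lemma shows that grazing contacts cannot amplify small errors.

**Lemma 8.** Take a sequence of slides, or of shots, with $u\to0$, $\hat v(0)\to0$, $x(0)\to x^0$, and durations tending to $\ell$. For slides, suppose that the geodesics converge to $y$, with $y(0)=x_1^0$. For shots, suppose that the directions converge to $e$, and put $y(t)=x_1^0+te$.

If $y([0,\ell])$ misses every $B_j$, then $x(t)-(y(t),\hat x^0)\to0$ uniformly.

*Proof.* Speeds and total pair impulses are bounded, by Lemma 7 or by (3.1). Along a subsequence, the trajectories converge uniformly to some $x(t)$. The impulse measures of the pairs $(1,j)$ converge weakly to finite measures $\mu_j$, supported on $\{t:|x_j-x_1|=a\}$.

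Put $\xi=x-(y,\hat x^0)$. By (4.1), for $t<\ell$,
$$\operatorname{Lip}(\xi|_{[0,t]})^2\le E(t):=\frac2a\sum_j\int_{[0,t]}\big((x_j-x_1)\cdot\dot y\big)_+\,d\mu_j.$$
Let $[0,t_0]$ be the maximal initial interval on which $\xi=0$, and suppose $t_0<\ell$.

At a contact time $t\le t_0$ we have $(x_j^0-y)\cdot\dot y\le0$, because $y$ does not enter $B_j$. Thus $E(t_0)=0$. Since $E$ is right-continuous, $\xi(t)=o(t-t_0)$ as $t\downarrow t_0$.

Only balls touching ball 1 at $t_0$ can touch it just afterwards. For such a ball, the derivative of $(x_j^0-y)\cdot\dot y$ at $t_0$ is at most $-1+a|\ddot y|\le-\frac12$. Hence, just after $t_0$,
$$(x_j-x_1)\cdot\dot y\le-\tfrac12(t-t_0)+o(t-t_0)\le0.$$
So $E$ and $\xi$ vanish beyond $t_0$, a contradiction. ∎

### Pushing an obstacle

Define a continuous function on $Q_1$ by
$$\Psi(x)=\sum_{j\ge2}\varphi_{x_1}(x_j).$$

**Lemma 9.** Let $x^0\in Q_1$ and let $\gamma$ be a geodesic from $x_1^0$. Suppose that
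$$s_*:=\inf\{s>0:\gamma(s)\in\textstyle\bigcup_jB_j\}\le r_0.$$
Then there are $g>0$ and a neighbourhood $S$ of $x^0$ such that, for every $R$ and a suitable $R'$,
$$L(S,R)\leadsto\{|x-x^0|\le a/2,\ \ \Psi(x)\ge\Psi(x^0)+g,\ \ 1/R'\le|\hat v|\le R'\}.$$

*Proof.* Choose a small $\lambda>0$ such that $\gamma(s_*+\lambda)$ lies in some $B_j$, at depth $b>0$. We perform two slides.

- Starting with $|\hat v|\le u$, slide from $\gamma(0)$ to $\gamma(s_*+2\lambda)$ with parameter $u$.
- Change units so that all velocities are multiplied by a small $\varepsilon$. Then slide back to $\gamma(0)$ with parameter $u'$.

*All pushes are outward.* Put $\varphi=\varphi_{x_1^0}$. Suppose $0\le s\le s_*$ and $|x_j^0-\gamma(s)|=a$. Since $\gamma$ stays outside $B_j$ before $s$, we have $s\gamma'(s)\cdot(x_j^0-\gamma(s))\ge0$. By (2.2),
$$\nabla\varphi(x_j^0)\cdot(x_j^0-\gamma(s))\ge a^2/2.$$
By compactness, there is $\eta\in(0,a/4)$ such that
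$$\nabla\varphi(x_j)\cdot(x_j-x_1)>0\quad\text{whenever }|x_j-x_1|=a,\tag{4.3}$$
provided $|\hat x-\hat x^0|\le\eta$ and $x_1$ is within $\eta$ of $\gamma([0,s_*])$.

Apply Lemma 8 to the first slide, and then to the second with reference configuration $(\gamma(s_*),\hat x^0)$. It shows that these two provisos hold throughout, once $\lambda,u,u',\varepsilon$ and $S$ are small enough. Fix such a $\lambda$.

Call a ball $j\ge2$ *near* if $x_j^0$ is joined to $\gamma([0,s_*])$ by a chain of centres of $\hat x^0$ with steps at most $2a$. Near balls stay in $B(x_1^0,2r_0)$. The remaining balls collide neither with near balls nor with ball 1. Their speeds are therefore $O(\sqrt u)$ in the first slide and $O(\varepsilon+\sqrt{u'})$ in the second.

Put $\Phi=\sum_{\rm near}\varphi(x_j)$. By (2.2) and (4.3), no pair collision decreases $\dot\Phi$. Each wall collision changes it by $O(u^2)$. Thus, in the first slide,
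$$\dot\Phi(t)\ge\dot\Phi(0)-Cu+\frac12\int_0^t\sum_{\rm near}|v_j|^2.\tag{4.4}$$
The same holds in the second slide, with $u'$ in place of $u$.

*The gain.* For small $u$ and $S$, (4.2) forces some near ball to move by at least $b/2$ before time $s_*+\lambda$. By Cauchy–Schwarz and (4.4), there is $q>0$, independent of small $u$ and $S$, such that $\dot\Phi\ge q$ from then until the end of the first slide. Also $\dot\Phi\ge-Cu$ throughout. So $\Phi$ gains at least $q\lambda-Cu$.

Choose $u'\ll\varepsilon q$. Then $\dot\Phi\ge\varepsilon q/2$ throughout the second slide. Hence $\Phi$ keeps increasing, and the final $|\hat v|$ is bounded below.

With $\lambda$ fixed, the displacements of the remaining balls and the final value of $|x_1-x_1^0|$ can be made arbitrarily small. The conclusion holds with $g=q\lambda/2$. ∎

Call $S\subset Q_1$ *good* if for every $R$ there is $R'$ with $L(S,R)\leadsto\mathcal C(R')$. Call a point good if it has a good neighbourhood. Good points form an open set, and every compact set of good points is good. Lemma 8 gives the following rule.

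> (∗) If a geodesic from $x_1^0$ to $y$ misses every $B_j$, and $(y,\hat x^0)$ is good, then $x^0$ is good.

**Lemma 10.** If no $B_j$ meets $\partial\Omega$, then $x^0$ is good.

*Proof.* Choose a $4a$-clear point $y'$. Consider the set of $y\in\partial\Omega$ for which $[y,y']$ misses every $\overline B_j$. It is open and contains $y'$. It is not all of $\partial\Omega$, since some chord from $y'$ passes through $x_2^0$. As $\partial\Omega$ is connected, this set has a boundary point $y''\ne y'$.

The chord $[y'',y']$ misses all the open balls and touches at least one closed ball. It touches none at $y'$. It touches none at $y''$ either: such a ball would be tangent to the wall, and the chord would enter it by (2.1). Thus all its contacts are interior tangencies.

By (∗), it suffices to show that $(y'',\hat x^0)$ is good. Let $e$ be the direction from $y''$ to $y'$. Choose $e'$ close to $e$ so that the ray from $y''$ in direction $e'$ enters some $B_j$. Shoot in direction $e'$, starting near $(y'',\hat x^0)$ with $|\hat v|\le u$.

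The limiting ray misses all the $B_j$, and ball 1 initially flies freely for a fixed time. By Lemma 8, if all errors are small, the other balls stay near their initial positions, which are away from the wall. The shot therefore ends with ball 1 near $y'$, at a $3a$-clear point. Fix such an $e'$.

The total impulse $\mathcal J$ received by ball 1 is bounded below as $u$ and the initial position errors tend to zero. Otherwise ball 1 would, in the limit, pass straight through $B_j$ while the others stood still.

Let $x_j^\perp$ be the component of $x_j-y''$ orthogonal to $e$. The quantity $\sum_{j\ge2}x_j^\perp\cdot v_j$ does not decrease during free flight or in collisions among balls $2,\dots,N$. Collisions with ball 1 occur near the tangencies, so each increases it by at least $aJ/2$. Its final value is at least $a\mathcal J/2-Cu$. This bounds the final $|\hat v|$ below. ∎

**Proof of Proposition 6.** Suppose that the compact set of points of $Q_1$ that are not good is nonempty. Let $x^0$ maximize $\Psi$ on it. By Lemma 10, some $B_j$ meets the wall. Take a geodesic $\gamma$ from $x_1^0$ into that ball, and let $s_*$ be its first entrance time into $\bigcup_jB_j$.

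If $s_*\le r_0$, Lemma 9 leads from a neighbourhood of $x^0$ into $\{\Psi\ge\Psi(x^0)+g\}$. This compact set consists of good points, so $x^0$ is good.

If $s_*>r_0$, the arc $\gamma([s_*-r_0,s_*])$ contains a $4a$-clear point $y$, by Lemma 2. Lemma 9, applied at $(y,\hat x^0)$, leads into some $\mathcal C(R')$. So $(y,\hat x^0)$ is good, and by (∗) so is $x^0$.

Both cases are contradictory. Hence $Q_1$ is good. ∎

## 5. The Doeblin condition

A fast ball launched from a clear point can avoid all the others for any prescribed time.

**Lemma 11.** Given $V$ and $T_1$, there are $c,V'>0$ and a probability kernel $\hat x\mapsto m_{\hat x}$ with the following property.

Let $t\in[1,T_1]$ and let $\hat x(\cdot)$ be a $V$-Lipschitz path on $[0,t]$. Launch ball 1 from a point that is $3a$-clear for $\hat x(0)$, and let it move alone. Restrict to the event that, throughout $[0,t]$, its speed is at most $V'$ and its distance from each $x_j(s)$ exceeds $a$. Then the law of its state at time $t$ dominates $c\,m_{\hat x(t)}$.

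*Proof.* Fix $\Delta\le1/5$ with $3V\Delta\le a$. After an emission at $y$, the flight time $s$ and landing point $y'$ have joint density
$$M_y\big((y'-y)/s\big)\,|(y'-y)\cdot n(y')|\,s^{-d-1}$$
with respect to time and surface area. This is the change of variables of [12, Appendix B]. The density is bounded below for long chords and $s\in[\Delta/2,3\Delta]$.

Choose $K$ with $t-K\Delta\in[\Delta,2\Delta)$. Require the successive wall collisions $(t_k,y_k)$, for $k=K,K-1,\dots,0$, to satisfy
$$t_k\in[t-k\Delta,\ t-k\Delta+\Delta/4].$$
Require all chords to be long, and choose their endpoints as follows.

For $k\ge3$, take $y_k$ to be $3a$-clear for $\hat x(t-k\Delta)$. Require the chord arriving at $y_k$ to be $3a$-free for the configuration for which its starting point is clear. By Lemma 2, the admissible $y_k$ have measure at least $3/4$.

Let $y_1$ be any point that is $3a$-clear for $\hat x(t)$. Take $y_2$ so that $[y_3,y_2]$ is $3a$-free for $\hat x(t-3\Delta)$ and $[y_2,y_1]$ is $3a$-free for $\hat x(t)$. The admissible $y_2$ have measure at least $7/10$. Finally, require $[y_1,y_0]$ to be $3a$-free for $\hat x(t)$.

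During each flight, every $x_j$ stays within $3V\Delta\le a$ of the position used for that flight. So ball 1 avoids it.

Integrating over the earlier collisions shows that $(t-t_1,y_1,t_0-t,y_0)$ has density at least $c$ on a set of measure at least $c$. This set depends only on $\hat x(t)$. The four variables determine the state at time $t$, so we let $m_{\hat x(t)}$ be the image of the uniform law on the set. ∎

**Proposition 12.** For every $R$ there is $T_0\ge1$ with the following property. For every $T_1\ge T_0$ there are $c,V>0$ and a probability measure $\nu$ such that
$$\mathbb P_z(Z_t\in\cdot\,,\ E_t)\ge c\,\nu\qquad\text{for }R^{-1}\le|v|\le R,\ \ t\in[T_0,T_1].$$
Here $E_t$ is the event that $|v|\le V$ on $[0,t]$ and that every ball meets the wall during $[0,t]$.

*Proof.* We use induction on $N$; note that (H) persists when balls are removed.

First we prove the conclusion for starting states in $L(Q_1,R)$. For $N=1$ this is Lemma 11, since every point is clear.

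For $N\ge2$, use Proposition 6 to reach $\mathcal C(R')$ within a bounded time. From then on, run ball 1 and the other $N-1$ balls independently. This reproduces the true process until ball 1 touches another ball.

The induction hypothesis gives a minorant $c\hat\nu$ for the other balls, on an event where their paths are uniformly Lipschitz. It is uniform over the possible remaining times, provided $T_0$ is large. Condition on these paths and apply Lemma 11. This gives the minorant $c\,\hat\nu(d\hat z)\,m_{\hat x}(dz_1)$.

By relabelling, the conclusion holds for launch states of any ball $i$, with a minorant depending on $i$.

Now start from any state with $R^{-1}\le|v|\le R$. By (3.2), some ball meets the wall by time $2DR$. By the result just proved and the definition of $E_t$, ball 1 then meets the wall within bounded time, with bounded speeds and with probability bounded below. Apply the result for launch states of ball 1 at that collision. This gives a common minorant. ∎

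## 6. Regeneration

Fix $R$ as in Lemma 5, so large that an emitted speed lies in $[1/R,R-1]$ with probability at least $1/2$. Apply Proposition 12 with $T_1=T_0+1$, obtaining a minorant $c_0\nu$. After restricting and renormalizing $\nu$, we may assume that $|v|$ is bounded above and below on its support.

We construct a regeneration time $\tau$ by Nummelin splitting [14]. First perform the descent of Lemma 5. Then repeat the following steps.

- **If $|v|<1/R$:** wait until just after the next wall collision, and then perform a descent. Call the waiting period a *slow flight*.
- **If $1/R\le|v|\le R$:** run the process from its current state $z$ for an independent time $S$, uniform on $[T_0,T_0+1]$. Declare success with probability $c_0\,d\nu/dP_S(z,\cdot)$, evaluated at the endpoint. After a failure, perform a descent.

Let $\tau$ be the time of the first success. Given the past and $S$, a trial succeeds and ends in $dz'$ with probability $c_0\nu(dz')$. So $\tau$ has a density, and $Z_\tau$ has law $\nu$ and is independent of $\tau$. After $\tau$, the process evolves afresh from $Z_\tau$.

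Conditionally on the past at the start of any step, Lemmas 3 and 5 and (3.3) give:

- **(a)** success occurs within two steps with probability at least $c_0/2$;
- **(b)** the duration of the step, excluding its slow flight, has a bounded exponential moment;
- **(c)** the number of wall collisions in the step has bounded mean;
- **(d)** the step contains an emission with $|w|\le\varepsilon$ with probability at most $C\varepsilon^{d+1}$.

By (a), (c) and Lemma 5, the mean number of wall collisions before $\tau$ is at most $CW(z)$. In the same way, using (3.2) for the slow flights,
$$\mathbb E_z\int_0^\tau|v|^2\le CW(z).\tag{6.1}$$

**Lemma 13.** For $t\ge1$ and $0<k\le d+1$,
$$\mathbb P_z(\tau>t)\le C\big(W(z)+|v|^{-k}\big)t^{-k},\tag{6.2}$$
and
$$\mathbb P_z(\tau>t)\le CW(z)t^{-dN-1}+\frac Ct\,\mathbb E_z\int_0^{t\wedge\tau}\mathbf 1_{\{|v(s)|\le C/t\}}\,ds.\tag{6.3}$$

*Proof.* We may assume that $t$ is large. Put $m=dN+1$ and $M=\lceil t^{1/4}\rceil$. Discard the following three events.

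- There are more than $M$ steps. By (a), this has probability at most $Ce^{-cM}$.
- The initial descent, or one of the first $M$ steps without its slow flight, lasts more than $\sqrt t$. By Lemma 5 and (b), this has probability at most $C(W(z)+M)e^{-\sqrt t}$.
- At least $m$ of the first $M$ steps contain an emission with $|w|\le2D/\sqrt t$. By (d), this has probability at most $(CMt^{-(d+1)/2})^m\le Ct^{-m}$.

By (3.2), a slow flight longer than $\sqrt t$ requires such an emission in the preceding step, unless it belongs to the first step. Outside the discarded events, there are thus at most $m$ such flights. Everything else lasts at most $(2M+1)\sqrt t\le t/2$.

If $\tau>t$, one slow flight therefore occupies at least $t/(2m)$ of $[0,t]$. During it, $|v|\le4mD/t$. Markov's inequality gives (6.3).

Moreover, either $|v(0)|\le4mD/t$, or some emission before $\tau$ has $|w|\le4mD/t$. By (3.3), the latter event has probability at most $CW(z)t^{-d-1}$. This gives (6.2). ∎

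## 7. The Tauberian step

Let $F$ and $G$ be the laws of $\tau$ under the initial laws $\nu$ and $f$. A bar denotes the tail function, so that $\bar F(t)=F((t,\infty))$. Put
$$\mu=\int_0^\infty\bar F,\qquad q(t)=\mathbb P_\nu(Z_t\in\cdot\,,\ \tau>t),\qquad\pi=\frac1\mu\int_0^\infty q(t)\,dt.$$
By (6.2), $\mu$ is finite. Norms of measures below are total variation norms.

**Lemma 14.** Let $\beta\ge2$ be an integer and $0<k\le\beta$. If $\bar F(t)\le C(1+t)^{-\beta-1}$ and $\bar G(t)\le g(1+t)^{-k}$, then
$$\|P_tf-\pi\|\le C(1+g)(1+t)^{-k}.$$

*Proof.* Let $U=\sum_{j\ge0}F^{*j}$. Decomposing at successive regenerations gives
$$P_tf-\pi=\mathbb P_f(Z_t\in\cdot\,,\tau>t)-\frac1\mu\int_t^\infty q+\Big[q*\Big(G*U-\frac{dt}\mu\Big)\Big](t).\tag{7.1}$$
The first two terms satisfy the required bound.

Write $\widetilde F$ for the Laplace transform. The factor $\widetilde U=(1-\widetilde F)^{-1}$ plays the role of $(1-\mathsf M_\lambda\mathsf H)^{-1}$ in [12]. As there, its only singularity in the closed right half-plane is at zero, and it is cancelled by a zero-mass condition.

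The measure $B=\delta_0-F+\bar F\,dt$ has transform
$$\widetilde B(\lambda)=(1+\lambda)\,\frac{1-\widetilde F(\lambda)}{\lambda},\qquad\widetilde B(0)=\mu.$$
Since $F$ has a density, $\widetilde B$ has no zero in $\operatorname{Re}\lambda\ge0$.

The half-line Paley–Wiener theorem [8, Chapter 2, Theorem 4.1] states the following. If $b\in L^1(\mathbb R_+)$ and $1+\widetilde b$ has no zero in $\operatorname{Re}\lambda\ge0$, then $\delta_0+b$ has a convolution inverse in $\delta_0+L^1(\mathbb R_+)$. Let $K$ be the inverse of $B$.

Let $\mathcal T_j$ be the class of finite signed measures on $[0,\infty)$ whose variation on $(t,\infty)$ is $O(t^{-j})$. Splitting at $t/2$ shows that $\mathcal T_j$ is closed under convolution. It also shows that convolution with a member of $\mathcal T_j$ preserves pointwise bounds $O((1+t)^{-j})$.

Our hypothesis gives $tB\in\mathcal T_{\beta-1}$. Differentiating $\widetilde K=1/\widetilde B$ gives
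$$tK=-K*K*(tB).$$
So $K\in\mathcal T_j$ implies $K\in\mathcal T_{j+1}$ for $0\le j\le\beta-1$. Hence $K\in\mathcal T_\beta$.

Let $H$ be the probability measure $\bar F\,dt/\mu$. Then
$$G*U-\frac{dt}\mu=K*\big((\bar H-\bar G)\,dt+G-H\big),$$
because both sides have transform $(\widetilde G-\widetilde H)/(1-\widetilde F)$.

Insert this in (7.1), and recall that $\|q(t)\|=\bar F(t)$. Each resulting term is a function of size $O((1+t)^{-k})$ convolved with measures in $\mathcal T_k$. The bounds are linear in $1+g$. ∎

### Proof of the theorem

**Convergence.** By (6.2), $\bar F(t)\le C(1+t)^{-d-1}$. Also, for $k\le d$,
$$\bar G(t)\le C(1+t)^{-k}\int(|v|^{-k}+|v|^2)f.$$
Lemma 14 with $\beta=d$ gives the upper bound in part 3.

As a total variation limit of densities, $\pi$ has a density. Since $P_t$ is an $L^1$ contraction, convergence extends to every probability density. It follows that $\pi$ is stationary and is the only stationary density. Its energy is finite by (6.1).

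**Constant temperature.** The wall law reproduces the flux of the Gibbs density $\pi_G\propto e^{-|v|^2/2\Theta}$. Expand $P_t\pi_G$ according to the number of wall collisions. By induction, each partial sum is at most $\pi_G$. Conservation of mass then gives $P_t\pi_G=\pi_G$.

Thus $\pi=\pi_G$, and $\pi(|v|\le\varepsilon)\le C\varepsilon^{dN}$. Under $\nu$, the mean occupation measure before $\tau$ is $\mu\pi$. So (6.3) gives $\bar F(t)\le Ct^{-dN-1}$.

For $f\le2\pi$ we have $P_sf\le2\pi$ for all $s$, and (6.3) gives $\bar G(t)\le Ct^{-dN}$. Lemma 14 with $\beta=k=dN$ gives the upper bound in part 4.

**Positivity.** On bounded time intervals, the path laws for $\Theta$ and for a constant temperature are equivalent. Indeed, the emission laws are equivalent and there are finitely many collisions. So the isothermal evolution of $\pi$ stays concentrated on $\{\pi>0\}$. It converges to a Gibbs density, and hence $\pi>0$ almost everywhere. This completes part 2.

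**Lower bounds.** Fix a small $\varepsilon_0>0$ and let
$$S_t=\{(x,v):\ \delta(x_i)>\varepsilon_0\text{ for all }i,\ \ \varepsilon_0/(2t)\le|v|\le\varepsilon_0/t\}.$$
From $S_t$, no ball reaches the wall by time $t$, so $|v|$ is conserved.

For $f$ uniform on $S_t$, the denominator in part 3 is $O(t^k)$, while
$$\|P_tf-\pi\|_1\ge2-2\pi(|v|\le\varepsilon_0/t)\longrightarrow2.$$
This proves the lower bound in part 3.

For part 4, split $S_t$ by a threshold on $|v|$ into two sets $S^+$ and $S^-$ of equal $\pi$-mass. Take $f=\pi(1+\mathbf 1_{S^+}-\mathbf 1_{S^-})$. The images of the two sets at time $t$ are disjoint. Therefore
$$\|P_tf-\pi\|_1=\pi(S_t)\asymp t^{-dN}.\qquad∎$$
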